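\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\newcommand{\rest}{{\upharpoonright}}

\title{A short proof that weak presaturation implies weak square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cox and Eskew proved that if $\kappa$ is regular, $2^{<\kappa}\le\kappa^+$, and there is a weakly presaturated ideal on $\kappa^+$ concentrating on cofinality $\kappa$, then $\square^*_\kappa$ holds. We give a short elementary proof of this theorem and of Eskew's later strengthening of it. All the clubs of the weak square sequence are given by one formula, from which coherence is immediate.
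\end{abstract}

\maketitle

\section{Introduction}

Jensen's principle $\square^*_\kappa$ says that there are sets $\mathcal C_\alpha$, for limit ordinals $\alpha<\kappa^+$, such that:
\begin{itemize}
\item $\mathcal C_\alpha$ is a nonempty set of at most $\kappa$ clubs in $\alpha$, each of order type at most $\kappa$;
\item if $C\in\mathcal C_\alpha$ and $\beta<\alpha$ is a limit point of $C$, then $C\cap\beta\in\mathcal C_\beta$.
\end{itemize}
A normal ideal $I$ on $\kappa^+$ is \emph{weakly presaturated} if $\mathcal P(\kappa^+)/I$ forces that the generic ultrapower is well-founded up to $(\kappa^{++})^V+1$ and that the generic embedding sends $(\kappa^+)^V$ to $(\kappa^{++})^V$. It \emph{concentrates on} $\cof(\kappa)$ if $\{\delta<\kappa^+:\cf(\delta)\ne\kappa\}\in I$.

\begin{theorem}[Cox--Eskew {\cite[Theorem 2.5]{CE}}]\label{main}
Suppose that $\kappa$ is regular, $2^{<\kappa}\le\kappa^+$, and there is a weakly presaturated ideal on $\kappa^+$ concentrating on $\cof(\kappa)$. Then $\square^*_\kappa$ holds.
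\end{theorem}

Eskew later replaced the ideal by one of its consequences. Write $\ot(z,R)$ for the order type of a set $z$ under a well-ordering $R$, and consider the statement:
\begin{itemize}
\item[$(*)$] For every $f:\kappa^+\to\kappa^+$ there is a well-ordering $R$ of $\kappa^+$ such that $f(\delta)<\ot(\delta,R)$ for stationarily many $\delta<\kappa^+$ of cofinality $\kappa$.
\end{itemize}
The maps $\delta\mapsto\ot(\delta,R)$ are the canonical functions of rank at least $\kappa^+$. So $(*)$ is the weak Chang's Conjecture $\mathrm{wCC}(\kappa^+,\cof(\kappa))$, in one of the equivalent forms given in \cite[\S2]{E}.

\begin{theorem}[Eskew {\cite[Theorem 5]{E}}]\label{wcc}
If $\kappa$ is regular, $2^{<\kappa}\le\kappa^+$, and $(*)$ holds, then $\square^*_\kappa$ holds.
\end{theorem}

\subsection*{Previous proofs}
I know of two proofs. The one in \cite{CE} builds the sequence inside a generic ultrapower. It uses an auxiliary elementary submodel, prewellorderings coded by G\"odel pairing, and two claims about changing and truncating the codes. The clubs are found in three different ways, according to whether the ground model cofinality is less than $\kappa$, equal to $\kappa$, or equal to $\kappa^+$. The proof in \cite{E} replaces the ultrapower by a family of collapsed elementary submodels of $H_{\kappa^{++}}$. It keeps the auxiliary model, the codes and the three cases, and checks coherence separately in each case.

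\subsection*{What is new}
We give a simpler proof of both theorems. The earlier proofs choose a club in $\alpha$, and then show that its initial segments are captured by a suitable enumeration of $\alpha$. We instead \emph{read the club off the enumeration}: an injection $e:\alpha\to\kappa$ gives the club
\[
C(e)=\{\sup e^{-1}[i]: i<\kappa\}\cap\alpha .
\]
These clubs cohere automatically, so it only remains to count them. This gives a ZFC criterion for $\square^*_\kappa$ (Lemma~\ref{square}) and removes the submodels, the codes, the truncation argument and the comparison of cofinalities between models.

The proof of Theorem~\ref{wcc}, in Section~\ref{proof}, uses only basic facts about clubs and well-orderings. A generic ultrapower appears only in Section~\ref{ideal}, to unwind the definition of weak presaturation. As a by-product, the cardinal arithmetic is needed only in an inner model that computes $\kappa^+$ and $\kappa^{++}$ correctly (Corollary~\ref{inner}).

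Three ideas are retained from \cite{CE,E}: using orderings whose small pieces come from a set of size $\kappa$, comparing two enumerations at a common closure point, and the covering argument in Lemma~\ref{guess}. That lemma is also in the spirit of Baumgartner's derivation of diamond principles from the absence of weak Kurepa trees \cite{B}. No result of these papers is used in the proofs.

\subsection*{Conventions}
Any choice of cofinal sets of order type $\omega$ witnesses $\square^*_\omega$. So from now on $\kappa$ is regular and uncountable. For a binary relation $R$ we write $R|z=R\cap(z\times z)$. Restriction of functions is written $e\rest x$.

\section{The proof}\label{proof}

\begin{definition}
Let $X$ be a set of size $\kappa$. A family $W$ of well-orderings of $X$ is \emph{thin} if for every $z\in[X]^{<\kappa}$ the set $\{R|z:R\in W\}$ has size at most $\kappa$.
\end{definition}

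\begin{lemma}\label{square}
If the order types of the members of some thin family $W$ are unbounded in $\kappa^+$, then $\square^*_\kappa$ holds.
\end{lemma}

\begin{proof}
We may assume that $X=\kappa$. For $\alpha<\kappa^+$, let $E_\alpha$ be the set of injections $e:\alpha\to\kappa$ that list, in order, the first $\alpha$ elements of $(\kappa,R)$ for some $R\in W$. Each $E_\alpha$ is nonempty, and if $e\in E_\alpha$ and $\beta<\alpha$ then $e\rest\beta\in E_\beta$.

\smallskip
\emph{The clubs.} For limit $\alpha$ and $e\in E_\alpha$, put
\[
s^e_i=\sup\{\xi<\alpha:e(\xi)<i\}\quad(i\le\kappa),
\qquad
C(e)=\{s^e_i:i<\kappa\}\cap\alpha .
\]
The sequence $\langle s^e_i:i\le\kappa\rangle$ is nondecreasing and continuous, and runs from $0$ to $\alpha$. Since $e$ is injective, it first reaches $\alpha$ at a limit stage. So $C(e)$ is a club in $\alpha$ of order type at most $\kappa$.

\smallskip
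\emph{Coherence.} Let $\beta<\alpha$ be a limit point of $C(e)$. As long as $s^e_i<\beta$, we have $e^{-1}[i]\subseteq\beta$ and hence $s^{e\rest\beta}_i=s^e_i$. These values are cofinal in $\beta$, so $s^{e\rest\beta}_i=\beta$ for all later $i$. Thus
\begin{equation}\label{coh}
C(e)\cap\beta=C(e\rest\beta).
\end{equation}

\smallskip
\emph{Counting.} Suppose that $\cf(\alpha)<\kappa$. We show that there are at most $\kappa$ clubs $C(e)$ with $e\in E_\alpha$. Fix one $d\in E_\alpha$. Since $\cf(\alpha)<\kappa$, the set $d^{-1}[i]$ is cofinal in $\alpha$ for all large $i<\kappa$. Given $e\in E_\alpha$, coming from $R\in W$, choose such an $i$ that is closed under the partial maps $e\circ d^{-1}$ and $d\circ e^{-1}$. Then
\[
x:=d^{-1}[i]=e^{-1}[i].
\]
The map $e\rest x$ is the unique isomorphism of $(x,<)$ onto an initial segment of $(i,R|i)$. So the pair $(i,R|i)$ determines $x$ and $e\rest x$. It therefore determines $s^e_k$ for all $k\le i$, and hence $C(e)$, because $s^e_i=\alpha$. Since $W$ is thin, there are at most $\kappa$ such pairs.

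\smallskip
Now let $\mathcal C_\alpha=\{C(e):e\in E_\alpha\}$ if $\cf(\alpha)<\kappa$, and let $\mathcal C_\alpha=\{C(e)\}$ for a single $e\in E_\alpha$ if $\cf(\alpha)=\kappa$. Any limit point $\beta<\alpha$ of $C(e)$ has cofinality less than $\kappa$, since $C(e)$ has order type at most $\kappa$. So $C(e)\cap\beta\in\mathcal C_\beta$ by \eqref{coh}.
\end{proof}

\begin{lemma}\label{guess}
Suppose that $2^{<\kappa}\le\kappa^+$. Then there are thin families $W_\delta$ of well-orderings of $\delta$, for $\kappa\le\delta<\kappa^+$, with the following property. For every well-ordering $R$ of $\kappa^+$ there is a club $D\subseteq\kappa^+$ such that $R|\delta\in W_\delta$ for all $\delta\in D$ of cofinality $\kappa$.
\end{lemma}

\begin{proof}
Write each $\gamma<\kappa^+$ as the union of a $\subseteq$-nondecreasing sequence $\langle y_{\gamma,i}:i<\kappa\rangle$ of sets of size less than $\kappa$. Each $y_{\gamma,i}$ carries at most $2^{<\kappa}\le\kappa^+$ binary relations, so we can list all binary relations on all these sets as $\langle r_\xi:\xi<\kappa^+\rangle$. Let $W_\delta$ consist of the well-orderings $S$ of $\delta$ such that
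\[
\forall z\in[\delta]^{<\kappa}\ \ \exists\xi<\delta\ \ \bigl(S|z=r_\xi|z\bigr).
\]
This family is thin because $|\delta|=\kappa$.

Given $R$, choose for each $\gamma<\kappa^+$ some $h(\gamma)<\kappa^+$ such that all the relations $R|y_{\gamma,i}$, $i<\kappa$, appear in the list before stage $h(\gamma)$. Let $D$ be the club of ordinals closed under $h$. Suppose that $\delta\in D$ has cofinality $\kappa$, and let $z\in[\delta]^{<\kappa}$. Then $z\subseteq\gamma$ for some $\gamma<\delta$. As $\kappa$ is regular, $z\subseteq y_{\gamma,i}$ for some $i<\kappa$. Now $R|y_{\gamma,i}=r_\xi$ for some $\xi<h(\gamma)<\delta$, and so $R|z=r_\xi|z$. Thus $R|\delta\in W_\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wcc}]
Suppose that $\square^*_\kappa$ fails, and take the families $W_\delta$ of Lemma~\ref{guess}. By Lemma~\ref{square}, the order types of the members of $W_\delta$ are bounded by some $f(\delta)<\kappa^+$. Put $f(\delta)=0$ for $\delta<\kappa$. By Lemma~\ref{guess}, every well-ordering $R$ of $\kappa^+$ satisfies $\ot(\delta,R)\le f(\delta)$ for all $\delta$ of cofinality $\kappa$ in some club. This contradicts $(*)$.
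\end{proof}

\section{From the ideal to $(*)$}\label{ideal}

The remaining step is the standard translation of weak presaturation into canonical functions, included for completeness. Besides \L o\'s's theorem, it uses three basic facts about a normal ideal on a regular uncountable cardinal $\lambda$ (see \cite{F}): its positive sets are stationary, the generic embedding has critical point $\lambda$, and the identity function represents $\lambda$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I$ be the ideal and let $\lambda=(\kappa^+)^V$. By Theorem~\ref{wcc} it suffices to prove $(*)$. Fix $f:\lambda\to\lambda$. Let $G$ be a generic ultrafilter for $I$, with embedding $j$. Then $[f]_G<j(\lambda)=(\lambda^+)^V$, so $V$ contains a well-ordering $R$ of $\lambda$ with $[f]_G<\ot(\lambda,R)$. Since $j(R)|\lambda=R$, the function $\delta\mapsto\ot(\delta,R)$ represents $\ot(\lambda,R)$. By \L o\'s's theorem, and because $I$ concentrates on $\cof(\kappa)$, the ground model set
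\[
\{\delta<\lambda:\cf(\delta)=\kappa\text{ and }f(\delta)<\ot(\delta,R)\}
\]
belongs to $G$. So it is $I$-positive, and hence stationary in $V$.
\end{proof}

\section{A by-product}

Cox and Eskew \cite{CE} leave open whether the assumption $2^{<\kappa}\le\kappa^+$ can be dropped. We used it only to form the list $\langle r_\xi:\xi<\kappa^+\rangle$, and a list from an inner model will do.

\begin{corollary}\label{inner}
Theorems~\ref{main} and~\ref{wcc} remain true if $2^{<\kappa}\le\kappa^+$ is assumed only in some inner model $V_0$ of \textup{ZFC} that has the same $\kappa^+$ and $\kappa^{++}$ as $V$.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{guess}, choose the array $\langle y_{\gamma,i}\rangle$ and the list $\langle r_\xi\rangle$ working in $V_0$. Then define the thin families $W_\delta$ in $V$ as before. The second paragraph of that proof, read in $V$, applies to every $R\in V_0$. So if $\square^*_\kappa$ fails, we obtain as before a function $f$ for which no $R\in V_0$ witnesses $(*)$.

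Any well-ordering $R'$ of $\kappa^+$ is isomorphic to a well-ordering $R\in V_0$ of $\kappa^+$, since $V_0$ computes $\kappa^{++}$ correctly. For the club of $\delta$ closed under the isomorphism and its inverse, $\ot(\delta,R')=\ot(\delta,R)$. So $R'$ is not a witness for $f$ either, and $(*)$ fails. Finally, the derivation of $(*)$ from the ideal used no cardinal arithmetic.
\end{proof}

For example, start with a model of $2^\omega\le\omega_2$. No forcing that preserves $\omega_1$, $\omega_2$ and $\omega_3$ can produce both a weakly presaturated ideal on $\omega_2$ concentrating on $\cof(\omega_1)$ and the failure of $\square^*_{\omega_1}$, however large it makes the continuum.

\begin{thebibliography}{9}

\bibitem{B}
J.~E. Baumgartner, \emph{Applications of the proper forcing axiom}, Handbook of Set-Theoretic Topology, North-Holland, Amsterdam, 1984, pp.~913--959.

\bibitem{CE}
S.~Cox and M.~Eskew, \emph{Compactness versus hugeness at successor cardinals}, arXiv:2009.14245 (2020).

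\bibitem{E}
M.~Eskew, \emph{Weak saturation properties and side conditions}, arXiv:2209.00340 (2022).

\bibitem{F}
M.~Foreman, \emph{Ideals and generic elementary embeddings}, Handbook of Set Theory, Springer, Dordrecht, 2010, pp.~885--1147.

\end{thebibliography}

\end{document}
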